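\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{thm}{Theorem}
\newtheorem*{question}{Question}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lie}{\mathfrak}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}

\begin{document}

\title[Interlacing chain-order polytopes]{Interlacing marked chain-order polytopes\\ are string polytopes}
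\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Marked chain-order polytopes, string polytopes, Demazure modules, linear degenerations of flag varieties}

\begin{abstract}
We prove that a marked chain-order polytope of the Gelfand--Tsetlin poset is a string polytope whenever its chain elements in consecutive rows interlace. The reduced word and the unimodular map are explicit. This proves a conjecture of Fang and Fourier, extends it from $2^n$ decompositions to a class of $2^{\Theta(n^2)}$ decompositions, and reaches every linear degeneration of the flag variety in the PBW locus. The analogous statements in types $B$ and $C$ are obtained by folding.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Marked chain-order polytopes}
Stanley's order and chain polytopes \cite{Sta86} were extended to marked posets by Ardila, Bliem and Salazar \cite{ABS11}. Fang and Fourier \cite{FF16} interpolated between the two. They split the unmarked elements into an order part $U_1$ and a chain part $U_2$, and attached a polytope $\CO_{U_1,U_2}(\lambda)$ to each \emph{admissible} decomposition, meaning that $U_2$ is an order ideal. Arbitrary decompositions were treated in \cite{FFLP20}.

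For the Gelfand--Tsetlin poset $P_n$ there are $2^n$ admissible decompositions. The two extremal ones give the Gelfand--Tsetlin polytope and the FFLV polytope \cite{FFL11}. All of them have $\dim V(\lambda)$ lattice points, where $V(\lambda)$ is the simple $\lie{gl}_{n+1}$-module of highest weight $\lambda$.

\subsection*{Motivations from representation theory}
A second family of polytopes comes from crystal bases. A reduced word $\bi$ of a Weyl group element $w$ and a dominant weight $\mu$ define a \emph{string polytope} $Q_\bi(\mu)$, whose lattice points label the canonical basis of the Demazure module $V_w(\mu)$ \cite{Lit98,BZ01}. These polytopes are complicated in general. Even in type $A$ they can have non-integral vertices \cite{Ste22}.

The linear degenerations of the flag variety in the PBW locus are Schubert varieties of groups of larger rank \cite{CL15,CFFFR17}; see \cite{EFFS24} for the other classical types. This led Fang and Fourier to conjecture that each of their marked chain-order polytopes of $P_n$ is a string polytope. They checked this by computer for $n\le 5$.

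The conjecture is known at its two ends, by Littelmann \cite{Lit98} for the Gelfand--Tsetlin polytope and by Cleusters, Fourier and Lerner \cite{CFL24} for the FFLV polytope. The latter paper also covers type $C$, and Fourier \cite{Fou26a} deduced the result for Makhlin's polytopes \cite{Mak19} in type $B$. The reduced words of the longest element which give the Gelfand--Tsetlin polytope are classified in \cite{CKLP21}. The intermediate polytopes are known to give toric degenerations of the flag variety by other constructions \cite{Fuj23,Mak24}. For the face number conjecture of \cite{FF16}, see \cite{Fou26b}.

\subsection*{Interlacing decompositions}
Draw $P_n$ as a triangular array whose longest row consists of the marked elements. A subset $\Gamma\subset P_n$ is \emph{interlacing} if, in any two consecutive rows, its elements alternate between the rows when read from left to right. We take the unmarked elements of $\Gamma$ as the chain part and write $\CO_\Gamma(\lambda)$ for the resulting polytope.

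The marked elements of $\Gamma$ form a set $\bc\subset\{0,\dots,n\}$. Let $\lambda^\bc$ be obtained from $\lambda=(\lambda_0\ge\dots\ge\lambda_n)$ by writing $\lambda_k$ twice for each $k\in\bc$. Our main result is Theorem~\ref{Thm:main}:

\begin{thm}
Every interlacing set $\Gamma\subset P_n$ gives a reduced word $\bi(\Gamma)$ of a permutation $w_\bc\in\mathfrak S_{n+1+|\bc|}$, which depends only on $\bc$, such that $\CO_\Gamma(\lambda)$ is unimodularly equivalent to $Q_{\bi(\Gamma)}(\lambda^\bc)$ for all integral $\lambda$. The equivalence is given by a single triangular map, linear in $\lambda$ and the string coordinates.
\end{thm}

The word is read from a wiring diagram drawn on the poset. For a fundamental weight the diagram is a sorting network for $0/1$-words, and we show that each word it sorts traces out a Gelfand--Tsetlin pattern. The passage from fundamental weights to all weights, by Minkowski sums and a count, follows the strategy of \cite{FFL11,CFL24}.

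\subsection*{Applications and an open question}
Order ideals are interlacing, so we obtain Theorems~\ref{Thm:FF} and~\ref{Thm:BC} and Corollary~\ref{Cor:BC}:

\begin{thm}
The Fang--Fourier conjecture holds for all $n$, and more generally whenever $U_2$ is order-convex. Its analogues for the symplectic and odd orthogonal Gelfand--Tsetlin patterns hold as well.
\end{thm}

Fang and Fourier also expected a correspondence between their polytopes and the PBW locus, under which lattice points label monomial bases. Corollary~\ref{Cor:PBW} gives such a statement: the poset of degenerations in the PBW locus embeds into the poset of interlacing decompositions.

The theorem also says something about $V(\lambda)$ itself. There are $2^{\Theta(n^2)}$ interlacing sets with $\bc=\emptyset$. Each gives a reduced word of the longest element whose string polytopes are normal lattice polytopes with the Minkowski sum property (Corollary~\ref{Cor:w0}).

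We do not prove a converse, and leave the following open.

\begin{question}
Let $\lambda$ be strictly decreasing. If a marked chain-order polytope of $P_n$ is a string polytope of type $A$, is it unimodularly equivalent to an interlacing one?
\end{question}

\subsection*{Organization of paper}
Section~\ref{sec1} contains the definitions and the results that we quote. Section~\ref{sec2} constructs the reduced word and the change of coordinates. Fundamental weights are treated in Section~\ref{sec3}, and the main theorem is proved in Section~\ref{sec4}. Section~\ref{sec5} gives the applications in type $A$, Section~\ref{sec6} treats types $B$ and $C$, and Section~\ref{sec7} works out two examples.

\section{Definition}\label{sec1}

\subsection{The Gelfand--Tsetlin poset}
Fix $n\ge1$ and put $N=n(n+1)/2$. For $0\le t\le n$ let
\[
L_t=\{t,\,t+2,\,\dots,\,2n-t\},\qquad P_n=\{(h,t)\mid 0\le t\le n,\ h\in L_t\}.
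\]
We call $h$ the \emph{position} and $t$ the \emph{row} of $(h,t)$. The element $(h,t)$ covers those of $(h+1,t-1)$ and $(h+1,t+1)$ which lie in $P_n$. The element $p_{i,j}$ of \cite{FF16} is $(2j-i,i)$.

The marked set $A$ is row $0$. A \emph{marking} is a real vector $\lambda=(\lambda_0\ge\dots\ge\lambda_n)$, and $(2k,0)$ is marked by $\lambda_k$. We write $\mathbf 1=(1,\dots,1)$ and $\omega_k=(1^k,0^{n+1-k})$. A \emph{pattern} with marking $\lambda$ is an order-preserving map $y:P_n\to\RR$ which agrees with $\lambda$ on $A$. For integral $\lambda$ there are $\dim V(\lambda)$ integral patterns.

\subsection{Marked chain-order polytopes}
Let $P_n\setminus A=U_1\sqcup U_2$. The polytope $\CO_{U_1,U_2}(\lambda)\subset\RR^{P_n\setminus A}$ is defined by $x_p\ge0$ for $p\in U_2$ and by
\begin{equation}\label{Eq:chain}
x_{p_1}+\dots+x_{p_s}\le x_b-x_a
\end{equation}
for all saturated chains $a\prec p_1\prec\dots\prec p_s\prec b$ with $s\ge0$, $p_j\in U_2$ and $a,b\notin U_2$. Here $x_{(2k,0)}$ stands for $\lambda_k$. For admissible decompositions and $\lambda_n\ge0$ this is the polytope of \cite{FF16}.

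The \emph{transfer map} is
\[
\phi(y)_p=\begin{cases} y_p, & p\in U_1,\\ y_p-\max\{y_q\mid p\text{ covers }q\}, & p\in U_2.\end{cases}
\]
By \cite{FFLP20} it is a bijection from the patterns with marking $\lambda$ onto $\CO_{U_1,U_2}(\lambda)$, and for integral $\lambda$ it is a bijection on lattice points. We need the following standard consequence.

\begin{lemma}\label{Lem:generators}
The cone $\{(\lambda,x)\mid x\in\CO_{U_1,U_2}(\lambda)\}$ is generated by $\pm(\mathbf 1,\phi(\mathbf 1))$ and the points $(\omega_k,\phi(y))$, where $1\le k\le n$ and $y$ is a $0/1$-pattern with marking $\omega_k$. The same points generate its monoid of lattice points.
\end{lemma}

\begin{proof}
Write a pattern as $y=\lambda_n\mathbf 1+\sum_j a_jy_j$, where the $y_j$ are the indicator functions of its upper level sets and $a_j\ge0$. The $a_j$ are integers if $y$ is integral. A lower cover of $p$ at which $y$ is largest also maximizes every $y_j$. Hence $\phi(y)=\lambda_n\phi(\mathbf 1)+\sum_ja_j\phi(y_j)$.
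\end{proof}

\subsection{String polytopes}
Let $\bi=(i_1,\dots,i_N)$ be a reduced word of an element $w$ of the Weyl group of a reductive Lie algebra. For a dominant integral weight $\mu$, let $\mathcal B_w(\mu)$ be the crystal of the Demazure module $V_w(\mu)$. Given $b=b_0\in\mathcal B_w(\mu)$, put
\[
z_l=\max\{a\mid \tilde e_{i_l}^{\,a}b_{l-1}\ne0\},\qquad b_l=\tilde e_{i_l}^{\,z_l}b_{l-1}\qquad(1\le l\le N).
\]
The vector $z$ is the \emph{string} of $b$. We use the following results.
\begin{enumerate}
\item[(S1)] \cite{Kas93,Lit98} The element $b_N$ is the highest weight element, so $b$ is determined by its string. Moreover $|\mathcal B_w(\mu)|=\dim V_w(\mu)$.
\item[(S2)] \cite{Lit98,BZ01} There is a rational polyhedral cone of pairs $(\mu,z)$ with $\mu$ dominant, whose fibres $Q_\bi(\mu)$ are polytopes, such that for integral $\mu$ the lattice points of $Q_\bi(\mu)$ are exactly the strings of $\mathcal B_w(\mu)$. These fibres are the string polytopes.
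\item[(S3)] \cite{Lit98,Cal02} As $z$ runs over these strings, the vectors $f_{i_1}^{z_1}\cdots f_{i_N}^{z_N}v_\mu$ form a basis of $V_w(\mu)$. The Schubert variety in $\mathbb P(V_w(\mu))$ degenerates flatly to the toric variety of $Q_\bi(\mu)$.
\end{enumerate}

For $\lie{gl}_M$ the weights are vectors in $\ZZ^M$ and $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$. If $\mu=(1^d,0^{M-d})$, the elements of the crystal are identified with their weights, the $0/1$-words with $d$ ones. The operator $\tilde e_i$ turns $01$ in places $i,i+1$ into $10$ and kills all other words. A word lies in $\mathcal B_w(\mu)$ if and only if its support, listed increasingly, is entrywise at most the increasing list of $w\{1,\dots,d\}$.

\subsection{Interlacing sets}
For $\Gamma\subset P_n$ put $\Gamma_t=\{h\mid(h,t)\in\Gamma\}$. The sets $\Gamma_t$ and $\Gamma_{t-1}$ are disjoint by parity.

\begin{definition}\label{Def:interlacing}
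The set $\Gamma$ is \emph{interlacing} if for each $1\le t\le n$ the elements of $\Gamma_t\cup\Gamma_{t-1}$, listed increasingly, belong alternately to the two sets. Either set may come first or last. We then write $\CO_\Gamma(\lambda)$ for the polytope with $U_2=\Gamma\setminus A$, and put
\[
\bc=\{k\mid 2k\in\Gamma_0\},\qquad M=n+1+|\bc|.
\]
A decomposition is interlacing if it arises in this way.
\end{definition}

\begin{remark}\label{Rmk:complete}
A decomposition is interlacing as soon as $U_2$ satisfies the condition for $t\ge2$. Indeed, we may form $\Gamma_0$ by choosing one even number between any two consecutive elements of $\Gamma_1$. With this choice $\bc\subset\{1,\dots,n-1\}$.
\end{remark}

\section{Reduced words}\label{sec2}

We fix an interlacing set $\Gamma$ until the end of Section~\ref{sec4}.

\subsection{The wiring diagram}
For each $1\le t\le n$, cut the real line at the points of $\Gamma_t\cup\Gamma_{t-1}$. Orient each resulting open interval away from $\Gamma_t$ and towards $\Gamma_{t-1}$. The interlacing condition says exactly that this is possible. If both sets are empty, orient the whole line to the right.

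Our wires start at level $n$ and end at level $0$. At level $t$, an element of row $t$ holds two adjacent wires if it lies in $\Gamma$, and one wire otherwise. All remaining wires are \emph{waiting} to the left or to the right of the row. We pass from level $t$ to level $t-1$ as follows.
\begin{enumerate}
\item[(a)] For each $h\in\Gamma_t$, the two wires of $(h,t)$ cross. The wire now on the left becomes the \emph{runner} of the interval to the left of $h$. The other becomes the runner of the interval to the right of $h$.
\item[(b)] An interval which starts at $-\infty$ or at $+\infty$ takes the nearest waiting wire on that side as its runner.
\item[(c)] Each runner moves in the direction of its interval. It crosses, one after the other, the wires of the elements of row $t$ which lie in this interval.
\item[(d)] The wires which are not waiting are assigned from left to right to the elements of row $t-1$.
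\end{enumerate}
On each side we start with exactly as many waiting wires as step (b) uses in total. The next lemma shows that step (d) is possible, so that there are $M$ wires altogether.

\begin{lemma}\label{Lem:assign}
The number of wires in step (d) is correct. For $r\in L_{t-1}$, the element $(r,t-1)$ receives the following wires.
\begin{enumerate}
\item If $r\in\Gamma_{t-1}$, it receives the runners of the two intervals ending at $r$.
\item If $r$ lies in an interval pointing right, it receives the wire of $(r+1,t)$. The exception is $r=\max L_{t-1}$, which receives the runner.
\item If $r$ lies in an interval pointing left, it receives the wire of $(r-1,t)$. The exception is $r=\min L_{t-1}$, which receives the runner.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ point right. It starts in $\Gamma_t\cup\{-\infty\}$ and ends in $\Gamma_{t-1}\cup\{+\infty\}$. If its end is finite, $h\mapsto h-1$ is a bijection from $J\cap L_t$ onto $J\cap L_{t-1}$. If its end is $+\infty$, the same map misses exactly $\max L_{t-1}$. After step (c) the runner is immediately to the right of the wires that it crossed. This gives the claim for $J$, and intervals pointing left are symmetric.
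\end{proof}

Each $p\in P_n\setminus A$ labels exactly one crossing. It is the crossing in step (a) if $p\in\Gamma$, and the crossing of the wire of $p$ with a runner if $p\notin\Gamma$. List the $N$ crossings in the order in which they occur; the moves of different runners in step (c) may be interleaved in any way. If the $l$-th crossing exchanges the wires in places $i_l$ and $i_l+1$, counted from the left among all $M$ wires, we put
\[
\bi(\Gamma)=(i_1,\dots,i_N).
\]

\subsection{The permutation}
Define $w_\bc\in\mathfrak S_M$ in one-line notation as a concatenation of blocks indexed by $k=0,\dots,n$. If $k$ is the $j$-th smallest element of $\bc$, its block is $(j,\,n+1+j)$. If $k$ is the $j$-th smallest element outside $\bc$, its block is $(n+2-j)$. In particular $w_\emptyset$ is the longest element of $\mathfrak S_{n+1}$.

\begin{proposition}\label{Prop:reduced}
The word $\bi(\Gamma)$ is a reduced word of $w_\bc$.
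\end{proposition}

\begin{proof}
Number the wires $1,\dots,M$ from left to right at level $n$. We claim that at level $t$ the wires which are not waiting satisfy the following.
\begin{itemize}
\item The $|\Gamma_t|$ smallest are the left wires of the elements of $\Gamma_t$, in increasing order.
\item The $|\Gamma_t|$ largest are their right wires, in increasing order.
\item The others appear in decreasing order.
\end{itemize}
This holds for $t=n$. Assume it for $t$. The runners moving right are then the $|\Gamma_t|$ smallest wires, possibly preceded by a new wire which is smaller still. They do not cross each other. All of them become left wires of elements of $\Gamma_{t-1}$, except that the last may become the single wire of the last element of row $t-1$. In that case it is the largest of these runners, and it is smaller than every other wire in use. The symmetric statements hold for the runners moving left. This proves the claim for $t-1$.

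The claim also shows that just before each crossing, the smaller of the two wires is on the left. So each crossing creates an inversion and the word is reduced. The order of the wires at level $0$ is the one-line notation of $s_{i_1}\cdots s_{i_N}$, and it is $w_\bc$ by the claim.
\end{proof}

For $1\le k\le n$ put $j_k=|\bc\cap\{0,\dots,k-1\}|$. The first $k$ blocks give
\begin{equation}\label{Eq:sets}
w_\bc\{1,\dots,k+j_k\}=\{1,\dots,j_k\}\cup\{n+2+j_k-k,\dots,n+1+j_k\}.
\end{equation}
Thus $\mathcal B_{w_\bc}(\omega_k^\bc)$ consists of the words with $k+j_k$ ones whose support contains $\{1,\dots,j_k\}$ and lies in $\{1,\dots,n+1+j_k\}$. Hence
\begin{equation}\label{Eq:count}
|\mathcal B_{w_\bc}(\omega_k^\bc)|=\binom{n+1}{k}.
\end{equation}

\subsection{The change of coordinates}
Given a marking $\lambda$ and $z\in\RR^N$, put
\[
\mu^{(l)}=\lambda^\bc-\sum_{j>l}z_j\alpha_{i_j}\in\RR^M\qquad(0\le l\le N).
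\]
After $l$ crossings, the wire in place $i$ is said to carry the \emph{load} $\mu^{(l)}_i$. If the loads entering the $l$-th crossing are $(u,v)$, read from left to right, then the loads leaving it are $(u',v')=(u+z_l,v-z_l)$. At level $0$, each wire of $(2k,0)$ has load $\lambda_k$.

Let $p$ be the label of the $l$-th crossing. Define $x=\Psi_\lambda(z)\in\RR^{P_n\setminus A}$ by
\begin{equation}\label{Eq:Psi}
x_p=\begin{cases}
u'-v'-z_l, & p\in\Gamma,\\
v'+z_l, & p\notin\Gamma\text{ and the runner moves right},\\
u'-z_l, & p\notin\Gamma\text{ and the runner moves left}.
\end{cases}
\end{equation}
For $p\notin\Gamma$ in row $t$, this is just the load of the wire of $p$ at level $t$.

The numbers $u'$ and $v'$ are integral linear forms in $\lambda$ and $z_{l+1},\dots,z_N$. So $(\lambda,z)\mapsto(\lambda,\Psi_\lambda(z))$ is linear, and its matrix is integral and triangular with diagonal entries $\pm1$. In particular $\Psi_\lambda$ is an affine unimodular map for every integral $\lambda$.

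\section{Fundamental weights}\label{sec3}

\begin{theorem}\label{Thm:fundamental}
For $1\le k\le n$, the map $\Psi_{\omega_k}$ is a bijection from the strings of $\mathcal B_{w_\bc}(\omega_k^\bc)$ onto the lattice points of $\CO_\Gamma(\omega_k)$.
\end{theorem}

\begin{proof}
The map is injective, and both sets have $\binom{n+1}{k}$ elements by \eqref{Eq:count}. So it suffices to find, for each string $z$, a $0/1$-pattern $y$ with marking $\omega_k$ and $\Psi_{\omega_k}(z)=\phi(y)$.

By (S1), the vector $\mu^{(l)}$ is the word $b_l$. Hence all loads are $0$ or $1$, and each crossing sorts them:
\begin{equation}\label{Eq:sort}
(u',v')=(\max(u,v),\,\min(u,v)).
\end{equation}
For $p\in\Gamma\setminus A$ we have $x_p=u'-v$. So $x_p=1$ if $(u,v)=(1,0)$, and $x_p=0$ otherwise.

For an element $p$ of row $t$, let $\first(p)$ and $\last(p)$ be the loads at level $t$ of its leftmost and rightmost wire. Define positions $q_t\in L_t$ by $q_n=n$ and
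\[
q_{t-1}=\begin{cases}q_t+1,&\first(q_t,t)=1,\\ q_t-1,&\first(q_t,t)=0,\end{cases}
\qquad\text{and put}\qquad
y(h,t)=\begin{cases}1,&h<q_t,\\ \first(h,t),&h=q_t,\\ 0,&h>q_t.\end{cases}
\]
For $t\ge1$ this means that
\begin{equation}\label{Eq:front}
y(h,t)=1\iff h<q_{t-1}.
\end{equation}
If $y(h+1,t-1)=1$ then $h<q_{t-1}$, and if $y(h+1,t+1)=1$ then $h<q_t$. In both cases $y(h,t)=1$, so $y$ is order-preserving.

\medskip\noindent
\textbf{Claim.} We have $\last(h,t)=1$ for $h<q_t$, and $\first(h,t)=0$ for $h>q_t$.

\begin{proof}[Proof of the claim]
There is nothing to prove for $t=n$. Assume the claim for some $t\ge1$. Then each element $p$ of row $t$ holds a wire of load $y(p)$, and this wire enters the crossing labelled by $p$. By \eqref{Eq:sort} we obtain:
\begin{itemize}
\item[($*$)] If $y(p)=0$, the wire leaving this crossing on the right has load $0$. If $y(p)=1$, the wire leaving it on the left has load $1$.
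\end{itemize}

Let $r\in L_{t-1}$ with $r>q_{t-1}$. Then $p=(r-1,t)$ lies in $P_n$, and $y(p)=0$ by \eqref{Eq:front}. Let $W$ be the wire leaving the crossing of $p$ on the right. It has load $0$. We go through the cases of Lemma~\ref{Lem:assign}.
\begin{enumerate}
\item If $r\in\Gamma_{t-1}$, then $W$ is the runner arriving from the left, and this was its last crossing before level $t-1$. It is the left wire of $(r,t-1)$.
\item If $r$ lies in an interval pointing right, then $W$ is the runner of that interval. Either $W$ becomes the wire of $(r,t-1)$, or it next crosses the wire of $(r+1,t)$. The latter has load $y(r+1,t)=0$, so both loads leaving that crossing are $0$.
\item If $r$ lies in an interval pointing left, then $W$ is the wire of $p$, and it becomes the wire of $(r,t-1)$.
\end{enumerate}
In each case $\first(r,t-1)=0$. The case $r<q_{t-1}$ follows by exchanging left with right and $0$ with $1$, since \eqref{Eq:sort}, \eqref{Eq:front}, ($*$) and Lemma~\ref{Lem:assign} are symmetric under this exchange.
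\end{proof}

By the claim, every $p\in P_n$ holds a wire of load $y(p)$. In row $0$ this says that $y$ has marking $\omega_k$. For unmarked $p\notin\Gamma$ it says that $x_p=y(p)=\phi(y)_p$. It remains to treat $p=(h,t)\in\Gamma$ with $t\ge1$.

If $y(p)=0$, then $\first(p)=0$, and $x_p=0=\phi(y)_p$.

If $h<q_t$, then $\last(p)=1$, so $x_p=0$. The lower cover $(h+1,t+1)$ exists because $h$ is not the last position of its row. It has $y$-value $1$ by \eqref{Eq:front}, so $\phi(y)_p=0$.

Finally let $h=q_t$ and $\first(p)=1$, and put $v=\last(p)$. Then $x_p=1-v$ and $q_{t-1}=h+1$. The runner leaving $p$ to the right has load $v$. Either it becomes the leftmost wire of $(h+1,t-1)$, or it crosses the wire of $(h+2,t)$, which has load $0$. In the second case that wire leaves with load $\max(v,0)=v$ and becomes the wire of $(h+1,t-1)$. In both cases
\[
y(h+1,t-1)=\first(h+1,t-1)=v.
\]
The other lower cover $(h+1,t+1)$, if it exists, has $y$-value $0$ by \eqref{Eq:front}. Hence $\phi(y)_p=1-v=x_p$.
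\end{proof}

\section{Unimodular equivalence}\label{sec4}

\subsection{The Schubert variety}
Let $F_j\subset\mathbb C^M$ be spanned by the first $j$ basis vectors. Consider partial flags $V_1\subset\dots\subset V_n$ in $\mathbb C^M$ with $\dim V_k=k+j_k$, and let $X_\bc$ be the Schubert variety of $w_\bc$ among them. The permutation $w_\bc$ is increasing on each block, so it is a minimal coset representative and $\dim X_\bc=N$.

By \eqref{Eq:sets} and the tableau criterion for the Bruhat order, the points of $X_\bc$ are the flags with $F_{j_k}\subset V_k\subset F_{n+1+j_k}$ for all $k$. Put $E_k=F_{n+1+j_k}/F_{j_k}\cong\mathbb C^{n+1}$, and let $g_k:E_k\to E_{k+1}$ be the natural map. Passing to $W_k=V_k/F_{j_k}$, we get
\begin{equation}\label{Eq:X}
X_\bc=\{(W_k)\in G\mid g_k(W_k)\subset W_{k+1}\text{ for }1\le k<n\},\qquad G=\prod_{k=1}^n\mathrm{Gr}(k,E_k).
\end{equation}
This is the description of $X_\bc$ as a linear degenerate flag variety, as in \cite{CL15,CFFFR17}. We include the short argument for the one consequence that we need.

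\begin{lemma}\label{Lem:volume}
If $\lambda$ is integral and strictly decreasing, then $\vol Q_{\bi(\Gamma)}(\lambda^\bc)\le\vol\CO_\Gamma(\lambda)$.
\end{lemma}

\begin{proof}
Let $\mathcal S_k$ and $\mathcal Q_k$ be the tautological subbundle and quotient bundle of the $k$-th factor of $G$. Put
\[
\mathcal E=\bigoplus_{k=1}^{n-1}\mathcal S_k^\vee\otimes\mathcal Q_{k+1},\qquad
\mathcal L=\bigotimes_{k=1}^n(\det\mathcal S_k^\vee)^{\lambda_{k-1}-\lambda_k}.
\]
The rank of $\mathcal E$ is $\sum_kk(n-k)=\dim G-N$. By \eqref{Eq:X}, the maps $g_k$ define a section of $\mathcal E$ whose zero set is $X_\bc$, which is irreducible of the expected dimension. So the top Chern class of $\mathcal E$ is $e[X_\bc]$ for an integer $e\ge1$ \cite[Proposition 14.1]{Ful98}.

Replacing the $g_k$ by isomorphisms gives a section whose zero scheme is the complete flag variety $\mathrm{Fl}_{n+1}$. Hence $e[X_\bc]=[\mathrm{Fl}_{n+1}]$. Since $\mathcal L$ is ample, $\deg_{\mathcal L}X_\bc\le\deg_{\mathcal L}\mathrm{Fl}_{n+1}$.

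The Hilbert functions of these two varieties are $d\mapsto\dim V_{w_\bc}(d\lambda^\bc)$ and $d\mapsto\dim V(d\lambda)$. They count the lattice points in the dilations of the two polytopes. So each degree is $N!$ times the corresponding volume.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{Thm:main}
Let $\Gamma\subset P_n$ be interlacing. For every marking $\lambda$,
\[
\Psi_\lambda\bigl(Q_{\bi(\Gamma)}(\lambda^\bc)\bigr)=\CO_\Gamma(\lambda).
\]
In particular the two polytopes are unimodularly equivalent for every integral $\lambda$.
\end{theorem}

\begin{proof}
Consider the rational polyhedral cones
\[
K=\{(\lambda,x)\mid x\in\CO_\Gamma(\lambda)\},\qquad
K'=\{(\lambda,\Psi_\lambda(z))\mid z\in Q_{\bi(\Gamma)}(\lambda^\bc)\}.
\]
We have $\Psi_{\pm\mathbf 1}(0)=\pm\phi(\mathbf 1)$. Together with Theorem~\ref{Thm:fundamental}, this shows that $K'$ contains all generators from Lemma~\ref{Lem:generators}. Hence $K\subset K'$.

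If $\lambda$ is integral and strictly decreasing, then $\CO_\Gamma(\lambda)$ has positive volume. By Lemma~\ref{Lem:volume} the fibres of $K$ and $K'$ over $\lambda$ are then equal. By homogeneity the same holds for rational strictly decreasing $\lambda$.

Now take any rational point of $K'$. Adding a small positive rational multiple of a rational point of $K$ with strictly decreasing marking gives a point of $K'$ in such a fibre, hence a point of $K$. Since $K$ is closed, it contains all rational points of $K'$. Therefore $K=K'$.
\end{proof}

\begin{corollary}\label{Cor:consequences}
Let $\Gamma$ be interlacing and let $\lambda,\nu$ be integral markings.
\begin{enumerate}
\item The polytope $Q_{\bi(\Gamma)}(\lambda^\bc)$ is a normal lattice polytope. The lattice points of $Q_{\bi(\Gamma)}(\lambda^\bc+\nu^\bc)$ are the sums of those of $Q_{\bi(\Gamma)}(\lambda^\bc)$ and $Q_{\bi(\Gamma)}(\nu^\bc)$.
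\item Through $z=\Psi_\lambda^{-1}(x)$, the lattice points $x$ of $\CO_\Gamma(\lambda)$ label the crystal and a monomial basis of $V_{w_\bc}(\lambda^\bc)$.
\item If $\lambda$ is strictly decreasing, then $X_\bc$ degenerates flatly to the toric variety of $\CO_\Gamma(\lambda)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem~\ref{Thm:main} with Lemma~\ref{Lem:generators} for (1), and with (S2) and (S3) for the rest.
\end{proof}

\section{The Fang--Fourier conjecture}\label{sec5}

A subset $U_2$ of $P_n\setminus A$ is \emph{order-convex} if it contains every unmarked element which lies between two of its elements. Order ideals are order-convex.

\begin{theorem}\label{Thm:FF}
If $U_2$ is order-convex, and in particular if $(U_1,U_2)$ is admissible, then $\CO_{U_1,U_2}(\lambda)$ is unimodularly equivalent to a string polytope of type $A$ for every integral $\lambda$. The reduced word does not depend on $\lambda$.
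\end{theorem}

\begin{proof}
Let $t\ge2$. The elements of rows $t$ and $t-1$, ordered by position, form a chain which alternates between the two rows. The set $U_2$ meets this chain in an interval, so its elements alternate too. Apply Remark~\ref{Rmk:complete} and Theorem~\ref{Thm:main}.
\end{proof}

In \eqref{Eq:X}, the map $g_l\cdots g_k$ has rank $n+1-|\bc\cap\{k,\dots,l\}|$. Thus the $X_\bc$ with $\bc\subset\{1,\dots,n-1\}$ are the linear degenerations in the PBW locus of \cite{CFFFR17}, and they are ordered by inclusion of the sets $\bc$. The corresponding degenerate modules are identified there with the Demazure modules of these Schubert varieties.

This Boolean lattice has rank $n-1$, while the admissible decompositions form a lattice of rank $N$. So the correspondence expected in \cite{FF16} cannot be an isomorphism between these two posets. Among interlacing decompositions it takes the following form.

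\begin{corollary}\label{Cor:PBW}
For $\bc\subset\{1,\dots,n-1\}$ put
\[
\Gamma(\bc)=\{(2j-t,t)\mid j\in\bc,\ 0\le t\le j\}.
\]
Then $\bc\mapsto\Gamma(\bc)\setminus A$ is an embedding of posets, and $\CO_{\Gamma(\bc)}(\lambda)$ is unimodularly equivalent to a string polytope of $V_{w_\bc}(\lambda^\bc)$. Its lattice points label a monomial basis of this module.
\end{corollary}

\begin{proof}
Put $\Gamma=\Gamma(\bc)$. Each $h\in\Gamma_t$ is immediately followed by $h+1\in\Gamma_{t-1}$. The only other possible element of $\Gamma_{t-1}$ is $\min L_{t-1}$. So $\Gamma$ is interlacing, and its marked elements give the set $\bc$. The map is an embedding because $(2j-1,1)\in\Gamma$ exactly when $j\in\bc$. Now apply Theorem~\ref{Thm:main} and Corollary~\ref{Cor:consequences}.
\end{proof}

\begin{corollary}\label{Cor:w0}
If an interlacing decomposition has at most one chain element in row $1$, then its polytope is unimodularly equivalent to a string polytope of $V(\lambda)$ for a reduced word of the longest element. There are at least $2^{m(m-1)}$ such decompositions, where $m=\lfloor(n+2)/3\rfloor$.
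\end{corollary}

\begin{proof}
For the first statement take $\Gamma_0=\emptyset$. For the second, let
\[
\Gamma_m=\{m,\,m+4,\,\dots,\,5m-4\}\subset L_m.
\]
Moving away from row $m$ in either direction, choose in each new row exactly one position between any two consecutive positions of the previous row. The result is interlacing and has $\Gamma_0=\emptyset$. In each direction the choices are, after a shift, the Gelfand--Tsetlin patterns with top row $(m-1,\dots,1,0)$. By Weyl's dimension formula there are $2^{m(m-1)/2}$ of them.
\end{proof}

\section{Types $B$ and $C$}\label{sec6}

\subsection{The polytopes}
Let $n=2r-1$ with $r\ge2$. The reflection $\sigma(h,t)=(2n-h,t)$ reverses the order of $P_n$. We call its set of fixed points the \emph{axis}; it contains no marked element. The half
\[
P_n^+=\{(h,t)\in P_n\mid h\le n\}
\]
has $r^2$ unmarked elements. With a marked element of value $0$ added below each element of the axis, it is the symplectic Gelfand--Tsetlin poset of \cite{ABS11}.

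Let $\lambda_0\ge\dots\ge\lambda_{r-1}\ge0$ be a dominant integral weight of type $X_r$, where $X\in\{B,C\}$, written in orthogonal coordinates. Extend it by $\lambda_{n-k}=-\lambda_k$. Let $\Gamma\subset P_n$ be interlacing and $\sigma$-invariant, and suppose that it contains the axis. Put $U_2=\Gamma\setminus A$.

\begin{definition}
The polytope $\CO^X_\Gamma(\lambda)\subset\RR^{P_n^+\setminus A}$ is defined by $x_p\ge0$ for $p\in U_2\cap P_n^+$, by the inequalities \eqref{Eq:chain} for chains in $P_n^+$, and by
\begin{equation}\label{Eq:axis}
\kappa\,x_{p_1}+x_{p_2}+\dots+x_{p_s}\le x_b
\end{equation}
for all saturated chains $p_1\prec\dots\prec p_s\prec b$ with $p_1$ on the axis, $p_j\in U_2$ and $b\notin U_2$. Here $\kappa=\frac12$ in type $B$ and $\kappa=1$ in type $C$. Its lattice points are the points with $x_p\in\ZZ$ for $p\in U_2$ and $x_p\in\lambda_0+\ZZ$ otherwise.
\end{definition}

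In type $C$ this is a marked chain-order polytope of the symplectic poset. If $\Gamma$ is the axis, we obtain the symplectic and odd orthogonal Gelfand--Tsetlin patterns, the latter with the entries on the axis doubled. If $U_2=P_n\setminus A$, we obtain the symplectic FFLV polytope and the polytope of \cite{Mak19}.

\subsection{Folding}
Let $\bj$ be a word in the letters $1,\dots,R$. Its \emph{unfolding} $\bi$ is obtained by replacing each letter $i<R$ by the pair $i,\,2R-i$. The word $\bj$ is reduced in types $B_R$ and $C_R$ if and only if $\bi$ is reduced in $\mathfrak S_{2R}$. For such words and a dominant weight $\nu=(\nu_1,\dots,\nu_R)$ we use two known facts.
\begin{enumerate}
\item[(F1)] \cite[Section 4]{Fuj18} The polytope $Q^B_\bj(\nu)$ is the slice of $Q_\bi(\nu_1,\dots,\nu_R,-\nu_R,\dots,-\nu_1)$ on which the two coordinates of each pair are equal.
\item[(F2)] \cite{Kas96}, \cite[Theorem 3.2]{ChFL25}, \cite[Section 3]{Fou26a} The polytope $Q^C_\bj(\nu)$ is obtained from $Q^B_\bj(\nu)$ by halving the coordinates of the letter $R$.
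\end{enumerate}
It is enough to know these facts for the longest element. Indeed, if a reduced word is extended on the right, its string polytope is the face on which the new coordinates vanish.

\begin{theorem}\label{Thm:BC}
Let $\Gamma$ and $\lambda$ be as above, put $R=M/2$, and let $\nu$ be the first half of $\lambda^\bc$. There is a reduced word $\bj$, depending only on $\Gamma$, such that $\CO^X_\Gamma(\lambda)$ is unimodularly equivalent to the string polytope $Q^X_\bj(\nu)$ of type $X_R$.
\end{theorem}

\begin{proof}
For every $t$, the point $n$ lies in $\Gamma_t\cup\Gamma_{t-1}$. So the orientations involve no choice, and the wiring diagram is symmetric. A crossing on the axis has letter $R$. The other crossings come in pairs $p,\sigma p$ with letters $i<R$ and $2R-i$. Performing the two crossings of each pair consecutively, we see that $\bi(\Gamma)$ is the unfolding of a reduced word $\bj$.

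Index the string coordinates by the labels of the crossings. Exchanging $z_p$ with $z_{\sigma p}$ for all $p$ reflects the loads and changes their signs. By \eqref{Eq:Psi}, the corresponding involution replaces $x_p$ by $x_{\sigma p}$ for $p\in U_2$, and by $-x_{\sigma p}$ otherwise. By (F1) and Theorem~\ref{Thm:main}, the map $\Psi_\lambda$ identifies $Q^B_\bj(\nu)$ with the set of fixed points of this involution in $\CO_\Gamma(\lambda)$.

A chain in \eqref{Eq:chain} either lies on one side of the axis or passes through exactly one element of it. On the fixed points, a chain and its mirror image give the same inequality. A chain through the axis gives the sum of two inequalities \eqref{Eq:axis} with $\kappa=\frac12$, one for each of its halves. A symmetric chain gives twice such an inequality, and each of them occurs in this way. Hence the set of fixed points is $\CO^B_\Gamma(\lambda)$.

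In the coordinates indexed by $P_n^+\setminus A$, the linear part of the restricted map is still integral and triangular with diagonal entries $\pm1$. For integral $z$ all loads lie in $\lambda_0+\ZZ$. This proves the theorem in type $B$.

To pass to type $C$, we halve both $z_p$ and $x_p$ for $p$ on the axis. This gives the correct polytopes by (F2) and \eqref{Eq:axis}. Off the axis, the formulas \eqref{Eq:Psi} remain integral. On the axis $v'=-u'$, so the formula $x_p=2u'-z_p$ becomes $x_p=u'-z_p$ in the new coordinates. The map is therefore again integral and triangular with diagonal entries $\pm1$.
\end{proof}

\begin{corollary}\label{Cor:BC}
Every marked chain-order polytope of the symplectic Gelfand--Tsetlin poset with an admissible decomposition is unimodularly equivalent to a string polytope of type $C$. Its analogue with $\kappa=\frac12$ is unimodularly equivalent to a string polytope of type $B$.
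\end{corollary}

\begin{proof}
Let the order ideal $U$ be the chain part. If an element of the axis is not in $U$, then none of its upper covers is in $U$, and adding it to $U$ does not change the inequalities. So we may assume that $U$ contains the axis. Then $U\cup\sigma U$ meets the chain formed by any two consecutive unmarked rows in an interval. Complete it to $\Gamma$ by the marked elements lying between its first and last elements in row $1$, and apply Theorem~\ref{Thm:BC}.
\end{proof}

\section{Example}\label{sec7}

\begin{example}
Let $n=3$ and $\Gamma=\{(3,1)\}$. The decomposition is interlacing but not admissible, and $\bi(\Gamma)=(2,1,3,2,1,3)$ is a reduced word of the longest element of $\mathfrak S_4$. Writing $x_{ht}$ for $x_{(h,t)}$, the map \eqref{Eq:Psi} is
\begin{align*}
x_{51}&=\lambda_3+z_6, & x_{42}&=\lambda_2-z_3+z_4-z_6,\\
x_{11}&=\lambda_0-z_5, & x_{22}&=\lambda_1+z_2-z_4+z_5,\\
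x_{31}&=\lambda_1-\lambda_2-z_4+z_5+z_6, & x_{33}&=\lambda_2+z_1-z_3+z_4-z_6.
\end{align*}
The four chains through $(3,1)$ give $x_{31}\le\min(\lambda_1,x_{22})-\max(\lambda_2,x_{42})$, that is,
\[
z_4\ge z_5+z_6,\qquad z_2\ge z_6,\qquad z_3\ge z_5,\qquad z_2+z_3\ge z_4 .
\]
Together with $z_1,z_5,z_6\ge0$, these define the string cone. The six remaining inequalities of $\CO_\Gamma(\lambda)$ are the ones which depend on the highest weight.
\end{example}

\begin{example}
Let $n=4$ and take the admissible decomposition with
\[
U_2=\{(5,3),\,(6,2),\,(5,1),\,(7,1)\}.
\]
Remark~\ref{Rmk:complete} gives $\Gamma_0=\{6\}$, so $\bc=\{3\}$ and there are six wires. Two of them wait on the left at the start, and three on the right. With bars separating the rows,
\[
\bi(\Gamma)=(2\mid 3,2\mid 4,1,2\mid 3,5,2,1),\qquad w_\bc=543162.
\]
So $\CO_{U_1,U_2}(\lambda)$ is the string polytope of this word for the weight $(\lambda_0,\lambda_1,\lambda_2,\lambda_3,\lambda_3,\lambda_4)$ of $\lie{gl}_6$.
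\end{example}

\end{document}
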